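\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Exactly solvable conversion of coherent microwaves into a Tonks-Girardeau gas\\ in a short superconducting line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a short tapered line of strongly anharmonic superconducting cells that is driven coherently at one end and radiates into a waveguide at the other. For two-level cells we obtain the many-body state of the emitted field exactly. It is a gas of fermionized photons whose Fermi occupation is the response function of a classical filter. An explicit taper of $n$ cells with pumped couplers reaches the Tonks-Girardeau ground state up to a relative excess energy of order $\sqrt n\,e^{-2\pi\sqrt n}$, which is optimal among free-fermion emitters. Without pumps the optimal order is $n^{-4}$. The ground state is thus reproduced over $Q$ consecutive photons by $O(\ln^2Q)$ cells, whereas an adiabatic line with bounded delay spread per cell needs at least of order $\sqrt Q$.
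\end{abstract}

\maketitle

Photons in a nonlinear medium behave as an interacting gas~\cite{RMP}, and superconducting circuits make the interaction strong enough for this gas to become correlated. The basic example in one dimension is the Tonks-Girardeau (TG) gas, where impenetrable bosons acquire the energy and the density correlations of free fermions~\cite{Girardeau}. Photonic versions have been proposed in fibers and in cavity arrays~\cite{Chang,Carusotto09}, and chains of transmons have been used to study impenetrable photons and to stabilize a Mott insulator~\cite{Fedorov,Ma}.

In a travelling beam the arrival time serves as the coordinate, so the gas is as large as the experiment is long. Tabarelli de Fatis \emph{et al.}~\cite{Source} recently proposed to produce such a TG gas by sending a coherent tone adiabatically through a tapered Josephson line. Their simulations approach the ground state at interaction parameter $\gamma\approx33$ with about $8.8\cdot10^4$ cells. The evidence is numerical and comes with no error bound. An earlier approach treats the output of a small driven system as a variational state~\cite{cMPS,Barrett,Eichler}, with parameters found by optimization.

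Related ideas have appeared in quantum transport, where chains with engineered hoppings act as sharp energy filters~\cite{Ehrlich,Brandner}. Meier \emph{et al.}~\cite{Meier} used an incoherently pumped qubit chain as a clock whose ticks approach the statistics of a Fermi sea. Yao~\cite{Yao} proved that the best Fano factor of such a chain of $n$ sites is of order $n^{-2}$. These works address counting statistics rather than the quantum state of the emitted light.

In this Letter we show that a coherently driven line of a few two-level cells emits a TG gas, and we solve for its full many-body state. We construct tapers whose distance from the ground state is rigorously bounded and decreases as a stretched exponential of the length. We also prove matching lower bounds on the excess energy, and a lower bound on the length of the adiabatic line of Ref.~\cite{Source}. All results are analytical, and the proofs are in the Appendix.

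We consider $n$ cells of frequency $\omega_0$, each anharmonic enough to hold at most one photon. In the rotating frame, with $\hbar=1$,
\begin{equation}
H=\sum_{j=1}^{n-1}\big(J_j\sigma_j^+\sigma_{j+1}^-+P_j\sigma_j^+\sigma_{j+1}^++\mathrm{h.c.}\big)+\frac\Omega2\sigma_n^x .
\label{eq:H}
\end{equation}
The incident tone drives cell $n$ through a weakly coupled port, whose damping we neglect. Cell $1$ decays at rate $\kappa$ into an empty linear waveguide, with jump operator $L=\sqrt\kappa\,\sigma_1^-$ and output field $b(t)$. The real couplings $J_j$ and $P_j$ vary along the line. We call the line \emph{passive} if all $P_j$ vanish. Nonzero $P_j$ are obtained by pumping the couplers at $2\omega_0$~\cite{Bardyn,Lu}. The internal steady state of the uniform passive chain is known~\cite{Clerk}; our object is the field that leaves the chain.

The solution rests on extending the Jordan-Wigner string over the photons already emitted. The output is then the Girardeau image of a fermionic field $f(t)$, meaning that the two have the same amplitudes for ordered arrival times. The line splits into two chains of Majorana modes, of lengths $n+1$ and $n$. Each reflects one Majorana component of the incoming vacuum with a pure phase $r_\pm(\epsilon)$, where $\epsilon$ is the detuning from $\omega_0$. The state of $f$ is therefore Gaussian, with occupation
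\begin{equation}
\nu(\epsilon)=\frac{|r_+-r_-|^2}{4}=\frac1{1+R(\epsilon)^2}.
\label{eq:nu}
\end{equation}
Here $R$ is a real odd rational function of degree at most
\begin{equation}
M=2n+1 .
\end{equation}
Physically, the drive acts as a Majorana mode that converts incoming holes into particles, as in resonant Andreev reflection~\cite{Law}, and the taper selects the band in which it does so.

The photon flux is $\Phi=\int\nu\,d\epsilon/2\pi$, and Wick's theorem gives the second order correlation function
\begin{equation}
\begin{gathered}
g_2(t)=1-\frac{C(t)^2-A(t)^2}{\Phi^2},\\
C=\!\int\!\frac{d\epsilon}{2\pi}\frac{\cos\epsilon t}{1+R^2},\qquad
A=\!\int\!\frac{d\epsilon}{2\pi}\frac{R\sin\epsilon t}{1+R^2}.
\end{gathered}
\label{eq:g2}
\end{equation}
The TG ground state of flux $\Delta/\pi$ corresponds to $\nu=\chi$, the indicator function of $[-\Delta,\Delta]$. In that case Eq.~\eqref{eq:g2} becomes $1-(\sin\Delta t/\Delta t)^2$, with the antibunching and Friedel oscillations sought in Ref.~\cite{Source}.

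Since $g_2(0)=0$ for every taper, the energy of the gas is purely kinetic. Up to the factor that contains the effective mass, its density is $E=\langle\partial_tb^\dagger\partial_tb\rangle=\int\epsilon^2\nu\,d\epsilon/2\pi$. We measure the quality of the gas by its relative excess energy over the ground state of the same flux,
\begin{equation}
\delta=\frac{E}{\pi^2\Phi^3/3}-1 .
\label{eq:delta}
\end{equation}

Equation~\eqref{eq:nu} can be inverted. Let $R=p/q$ in lowest terms, with $p$ real and odd of degree $M$, and $q$ real and even of degree at most $M-3$. Suppose that the real zeros of $p$ lie inside $(-\Delta,\Delta)$ and that $q$ has no zero in $[-\Delta,\Delta]$. Then $R$ is realized by a line of $n$ cells, and the line is passive if $q$ is constant. The couplings follow from one polynomial factorization and two continued fractions. Preparing the TG gas has thereby become a problem of filter design.

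The simplest choice is the Butterworth response $R=(\epsilon/\Delta)^M$, which is passive. With $e_j=2\sin[(2j-1)\pi/2M]$, its parameters are
\begin{equation}
\kappa=\frac{2\Delta}{e_1},\qquad J_j=\frac{\Delta}{\sqrt{e_je_{j+1}}},\qquad\Omega=\frac{\Delta}{\sqrt{e_n}} .
\label{eq:butter}
\end{equation}
Its excess energy is exactly
\begin{equation}
\delta=\frac{3\sin^3a}{a^2\sin3a}-1\simeq a^2,\qquad a=\frac{\pi}{2M}.
\label{eq:butterdelta}
\end{equation}
This equals $11\%$, $2.1\%$ and $0.56\%$ for two, five and ten cells. The first member of the family, $n=1$, is ordinary resonance fluorescence.

A better passive taper takes $R$ proportional to the second derivative of the Legendre polynomial of degree $M+2$. No passive line improves on its scaling, even with detuned cells:
\begin{equation}
\frac1{125\,M^4}\le\inf_{\rm passive}\delta\le\frac{c}{M^4}.
\label{eq:passive}
\end{equation}
Here and below $c$ denotes absolute constants. This is the analogue for the energy of the bound of Ref.~\cite{Yao} on the noise. Both come from the limited steepness of a polynomial.

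Pumped couplers remove this limitation, because they give $R$ poles just outside the Fermi sea. In units $\Delta=1$ we choose
\begin{equation}
\begin{gathered}
R(\epsilon)=\epsilon^3\prod_{k=1}^{n-1}\frac{\epsilon^2-a_k^2}{1-a_k^2\epsilon^2},\\
a_k=\tanh\!\Big[\frac\pi2\big(\sqrt n-\sqrt k\big)\Big].
\end{gathered}
\label{eq:blaschke}
\end{equation}
Our main result is that this taper satisfies
\begin{equation}
\tfrac14\sqrt n\,e^{-2\pi\sqrt n}\le\delta\le c\sqrt n\,e^{-2\pi\sqrt n}.
\label{eq:main}
\end{equation}
The lower bound holds for every emitter that reduces to linear Markovian equations for at most $M$ Majorana modes, whatever its coupling graph, detunings or further reservoirs. The taper is therefore optimal in this class up to a constant factor. The constant in our upper bound is crude, but it already guarantees $\delta<10^{-4}$ for twenty cells. No coupling of the line exceeds $2n\Delta$.

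The clustering of the $a_k$ at the Fermi edge comes from the rational approximation theory of Newman and Ganelius~\cite{Newman,Ganelius}. A similar scaling was suggested, heuristically and numerically, for Gaussian matrix product states on a lattice~\cite{Franco}. Here it is realized by a nearest-neighbor device.

The convergence extends from the energy to the whole quantum state. Let $\mathcal D$ be the trace distance between the phase-averaged output and the TG ground state of flux $\Delta/\pi$, both restricted to a time window of duration $t$. The window contains on average $Q=\Delta t/\pi$ photons of the TG gas. For every taper,
\begin{equation}
\mathcal D\le\eta\,t,\qquad\eta=\int\frac{d\epsilon}{2\pi}\sqrt{|\nu-\chi|},
\label{eq:trace}
\end{equation}
and for the taper~\eqref{eq:blaschke} this gives
\begin{equation}
\mathcal D\le c\,Q\sqrt n\,e^{-\pi\sqrt n}.
\label{eq:tracemain}
\end{equation}
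A target distance $\mathcal D$ is thus reached with $n\simeq\pi^{-2}\ln^2(Q/\mathcal D)$ cells. The bound controls every phase-insensitive measurement on the window, including measurements of the first order coherence, which distinguishes the TG gas from free fermions. The Fano factor of the beam is also $O(\sqrt n\,e^{-\pi\sqrt n})$. For large $n$ this lies below the floor $1/(18n^2)$ of number-conserving chains~\cite{Yao}.

An adiabatic line cannot match this scaling. It transmits every incident photon, so it can remove the Poisson noise of the input only by shifting photons in time. Let $\ell$ be the root-mean-square group delay spread, summed along the line. Within the propagation model of Ref.~\cite{Source}, for any taper and any $Q\ge16$,
\begin{equation}
\mathcal D\le\tfrac14\quad\Longrightarrow\quad\Phi\,\ell\ge\sqrt Q/30 .
\label{eq:adiabatic}
\end{equation}
If the delay spread per cell is bounded, the number of cells must grow at least as $\sqrt Q$. Our line is not subject to this bound because it does not conserve the flux: most of the drive is reflected.

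In summary, we have solved exactly for the field emitted by a coherently driven tapered line of two-level cells. Five passive cells give a gas of impenetrable photons about $2\%$ above the ground state energy, and pumped couplers give the best possible convergence among free-fermion emitters.

Two questions remain open. Our bounds are for ideal two-level cells, and we have only estimated the effects of finite anharmonicity and loss. We also have not excluded that emitters with interacting fermions converge faster. As a further direction, the same construction applies to other rational occupations, which suggests using it to emit selected excited states of the TG gas.

\clearpage
\appendix
\onecolumngrid
\section{Appendix}

\subsection{Derivation of the output state}

Following Ref.~\cite{Colpa}, we add a spectator cell $n+1$ and replace $\sigma_n^x$ by $\sigma_n^x\sigma_{n+1}^x$. The operator $\sigma^x_{n+1}$ is conserved, and its two values correspond to the drives $\pm\Omega$. These are related by conjugation with $\prod_{j\le n}\sigma_j^z$, which sends $b\to-b$. Observables that are even in $b$ are therefore unchanged. With $X_j=J_j+P_j$ and $Y_j=J_j-P_j$ for $j<n$, and with $X_n=\Omega$ and $Y_n=0$,
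\begin{equation}
H=\frac12\sum_{j=1}^n\big(X_j\sigma_j^x\sigma_{j+1}^x+Y_j\sigma_j^y\sigma_{j+1}^y\big).
\end{equation}
At time $T$, the amplitude for photons emitted at $t_1<\dots<t_m$ is
\begin{equation}
K(T-t_m)\,L\,K(t_m-t_{m-1})\cdots L\,K(t_1)|\psi_0\rangle,\qquad K(t)=e^{-(iH+L^\dagger L/2)t}.
\label{eq:amp}
\end{equation}

Let $N_{<t}$ count the photons emitted before $t$, and let $N_{\rm f}$ count all photons in the waveguide. Define
\begin{equation}
f(t)=(-1)^{N_{<t}}b(t),\qquad x_j=S_j\sigma_j^x,\qquad y_j=S_j\sigma_j^y,\qquad S_j=(-1)^{N_{\rm f}}\prod_{i<j}(-\sigma_i^z).
\end{equation}
Then $f$ is a fermionic field~\cite{HP}, and the $x_j,y_j$ are Majorana operators that anticommute with it. In these variables
\begin{equation}
H=\frac i2\sum_{j=1}^n\big(X_j\,y_jx_{j+1}-Y_j\,x_jy_{j+1}\big).
\label{eq:Hmaj}
\end{equation}
With $c_1=(x_1-iy_1)/2$ we have $f^\dagger(t)c_1=b^\dagger(t)(-1)^{N_{\rm f}-N_{<t}}\sigma_1^-$. The sign factor counts only modes that have not yet met the line. These are empty at time $t$, so the factor equals one. The fermionic model with Hamiltonian~\eqref{eq:Hmaj} and jump operator $\sqrt\kappa\,c_1$ thus generates exactly the amplitudes~\eqref{eq:amp}.

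Even operators supported in a time window act in the same way on ordered amplitudes in both descriptions, because the strings outside the window cancel. Moreover $L^2=0$, so the amplitudes vanish when two times coincide. Their symmetric and antisymmetric extensions are then both continuous and have the same squared gradient. Hence $b$ and $f$ have the same kinetic energy density.

Equation~\eqref{eq:Hmaj} consists of two decoupled chains, one starting at $x_1$ and one at $y_1$, along which the couplings alternate between $X_j$ and $Y_j$. The chain that contains $y_n$ ends at $x_{n+1}$ and has $d=n+1$ sites; we label it $+$. The other has $d=n$ sites and is labelled $-$. The mode $y_{n+1}$ is decoupled. Write $f=(\xi_x-i\xi_y)/2$ with Hermitian $\xi_{x,y}$. After absorbing signs, each chain obeys the input-output equations~\cite{Gardiner}
\begin{equation}
\dot\gamma_j=h_j\gamma_{j+1}-h_{j-1}\gamma_{j-1}-\delta_{j1}\Big(\frac\kappa2\gamma_1+\sqrt\kappa\,\xi_{\rm in}\Big),\qquad\xi_{\rm out}=\xi_{\rm in}+\sqrt\kappa\,\gamma_1 ,
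\end{equation}
with $h_0=h_d=0$. In the Laplace variable $s=-i\epsilon$ they give $\xi_{\rm out}=r\,\xi_{\rm in}$, where
\begin{equation}
r=\frac{Z-\kappa/2}{Z+\kappa/2}=(-1)^d\frac{D(-s)}{D(s)},\qquad
Z=s+\cfrac{h_1^2}{s+\cfrac{h_2^2}{\ddots+h_{d-1}^2/s}}\,.
\label{eq:cf}
\end{equation}
Here $D(s)=s^d+(\kappa/2)s^{d-1}+\dots$ is the numerator of $Z+\kappa/2$, and the second form of $r$ holds because $Z$ is odd.

We use the Routh-Hurwitz criterion in Wall's form~\cite{Wall}: a real monic polynomial has all its roots in $\mathrm{Re}\,s<0$ if and only if it arises in this way with $\kappa>0$ and all $h_j^2>0$. The initial state is therefore forgotten. The stationary output is a linear transform of the vacuum, and hence Gaussian:
\begin{equation}
f_{\rm out}(\epsilon)=\frac{r_x+r_y}2f_{\rm in}(\epsilon)+\frac{r_x-r_y}2f_{\rm in}^\dagger(-\epsilon),
\label{eq:bogo}
\end{equation}
where $r_x,r_y$ are $r_+,r_-$ in an order that depends on the parity of $n$.

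Set $W(s)=D_+(s)D_-(-s)$ and write $W(-i\epsilon)=q(\epsilon)+ip(\epsilon)$, with $q$ real and even and $p$ real and odd. With $R=p/q$,
\begin{equation}
\frac{r_+}{r_-}=-\frac{W(-s)}{W(s)}=-\frac{1-iR}{1+iR}.
\label{eq:ratio}
\end{equation}
This gives Eq.~\eqref{eq:nu}. It also shows that the product of the first coefficient in Eq.~\eqref{eq:bogo} with the conjugate of the second is $\pm iR/(1+R^2)$. Thus $\langle f^\dagger(t)f(0)\rangle=C(t)$ and $|\langle f(t)f(0)\rangle|=|A(t)|$, and Eq.~\eqref{eq:g2} follows.

\subsection{Dependence of the couplings on the target occupation}

Splitting a filter into two all-pass sections is a classical technique~\cite{Gazsi}. We must check that the two sections fit on the same $n$ cells. Take $p$ and $q$ as in the main text, and form the real polynomial $W(s)=q(is)+ip(is)$ of degree $M$. It has no imaginary root, since $p$ and $q$ are coprime.

We follow the argument of $q+ip$ along the real $\epsilon$ axis. On $[-\Delta,\Delta]$ we have $q\ne0$, so the argument changes by less than $\pi$. On each outer half-line $p\neq0$ and the argument tends to $\pm\pi/2$, so it changes by less than $\pi/2$. By the argument principle, the numbers of roots of $W$ in the left and right half-planes differ by less than two. As $M$ is odd, they are $n+1$ and $n$ in some order.

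Reflect the right roots into the left half-plane, and let $D_+$ and $D_-$ be the monic polynomials built from the larger and the smaller group. Then $D_+(s)D_-(-s)$ is proportional to $W(s)$ or to $W(-s)$; the choice only affects the sign of $R$. Since $\deg q\le M-3$, the roots of $W$ sum to zero. Hence $D_+$ and $D_-$ have the same subleading coefficient, which defines a common $\kappa/2$. The expansions~\eqref{eq:cf} then yield positive numbers $h_j^\pm$, and the required line has
\begin{equation}
J_j=\frac{h_j^++h_j^-}2,\qquad P_j=(-1)^{n-j}\,\frac{h_j^+-h_j^-}2,\qquad\Omega=h_n^+ .
\end{equation}

Suppose $q$ is constant. Then $r_+-r_-\propto1/(D_+D_-)$ decays as $s^{-2n-1}$. If $h_j^+$ and $h_j^-$ first differed at some $j\le n-1$, Eq.~\eqref{eq:cf} would give the slower decay $s^{-2j-1}$. Hence all $P_j$ vanish.

In the passive case the chains $\pm$ are the even and odd sectors of a mirror-symmetric chain of $M$ sites. Its hoppings are $J_1,\dots,J_{n-1},\Omega/\sqrt2,\Omega/\sqrt2,J_{n-1},\dots,J_1$, both ends have amplitude damping $\kappa/2$, and $\nu$ is its transmission. A chain with hoppings $\Delta/\sqrt{e_je_{j+1}}$ and end damping $\Delta/e_1$ is known to transmit $1/[1+(\epsilon/\Delta)^{2M}]$~\cite{Cohn,Brandner,Yao}. Since $e_{n+1}=2$, this gives Eq.~\eqref{eq:butter}. Equation~\eqref{eq:butterdelta} follows from $\int_0^\infty\epsilon^{k-1}d\epsilon/(1+\epsilon^{2M})=a/\sin ka$ with $k=1,3$.

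\subsection{Excess energy and trace distance}

Define
\begin{equation}
I=\int|\epsilon^2-\Delta^2|\,|\nu-\chi|\,d\epsilon .
\end{equation}
Because $0\le\nu\le1$, the absolute values can be dropped, and $I/2\pi=E-\Delta^2\Phi+2\Delta^3/3\pi$. By convexity $\pi^2\Phi^3/3\ge\Delta^2\Phi-2\Delta^3/3\pi$. Therefore
\begin{equation}
\delta\le\frac{3I}{2(\pi\Phi)^3},\qquad\text{with equality if }\Delta=\pi\Phi .
\label{eq:I}
\end{equation}

For the trace distance we use the inequality $\|\rho-\rho'\|_1\le\frac12\|\Gamma-\Gamma'\|_1$, valid for fermionic Gaussian states with Majorana covariance matrices $\Gamma$ and $\Gamma'$~\cite{Bittel}. At each frequency the covariance of the output is an off-diagonal $2\times2$ matrix. Up to an overall sign its entries are $e^{i\vartheta}$ and $-e^{-i\vartheta}$, where $e^{i\vartheta}=r_x/r_y$ and $\nu=(1-\cos\vartheta)/2$. For the Fermi sea, $e^{i\vartheta}$ is replaced by $1-2\chi$. The difference has two singular values, both equal to
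\begin{equation}
|e^{i\vartheta}-(1-2\chi)|=2\sqrt{|\nu-\chi|}.
\end{equation}
On a window of duration $t$, the operator $\Gamma-\Gamma'$ is the integral of this matrix times a rank-one plane-wave operator of trace $t\,d\epsilon/2\pi$. Hence $\|\Gamma-\Gamma'\|_1\le4\eta t$.

We apply the inequality to an increasing sequence of finite sets of modes that exhausts the window. The limit is justified because both states have finite mean particle number there. This gives $\frac12\|\rho-\rho'\|_1\le\eta t$ for the fermionic states, and so for the even parts of the photonic states. Phase averaging removes the odd part, leaves the TG state invariant, and cannot increase the distance. This proves Eq.~\eqref{eq:trace}.

\subsection{Accuracy of the pumped taper}

Set $\Delta=1$. The function~\eqref{eq:blaschke} meets the conditions for realization by $n$ cells. Write $R=\epsilon^2B$, $\epsilon=\tanh u$, and $u_k=\frac\pi2(\sqrt n-\sqrt k)$ for real $k\in[0,n]$. Then
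\begin{equation}
B=\tanh u\prod_{k=1}^{n-1}\tanh(u-u_k)\tanh(u+u_k).
\end{equation}
We claim that for all real $u$
\begin{equation}
B^2\le\min\big\{1,\;e^{12}e^{-4(u_0-|u|)}\big\}.
\label{eq:Bbound}
\end{equation}
By symmetry, and since $B^2\le1$, it suffices to take $u=u_x$ with $0\le x\le n$ and $B\neq0$. Let
\begin{equation}
\varphi(v)=-\ln\tanh^2v=4\sum_{j\ \rm odd}\frac{e^{-2j|v|}}j,\qquad\int\varphi\,dv=\frac{\pi^2}2,\qquad\int|v|\varphi\,dv=\frac74\zeta(3).
\end{equation}
With $F_\pm(k)=\varphi(u\pm u_k)$ and $F=F_++F_-$, we have
\begin{equation}
-\ln B^2=\sum_{k=1}^{n-1}F(k)+\tfrac12F(n).
\end{equation}
The right side is at least the trapezoidal sum for $\int_1^nF\,dk$.

The functions $e^{\pm j\pi\sqrt k}$ are convex for $k\ge1$. By the series for $\varphi$, $F_+$ is convex on $[1,n]$ and $F_-$ is convex on either side of $x$. The trapezoidal rule therefore overestimates the integral, except possibly for $F_-$ on the unit interval $[m,m+1]$ that contains $x$.

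On that interval put $w=u_m-u_{m+1}$. The endpoint values of $F_-$ are at least $\varphi(w)$, and concavity of $\tanh$ gives
\begin{equation}
F_-(k)-\varphi(w)\le2\ln\frac{w}{|u-u_k|}\le2\ln\frac{1.2}{|k-x|}.
\end{equation}
The integral of the last expression over the interval is at most $2(1+\ln2.4)<4$. Hence $-\ln B^2\ge\int_1^nF\,dk-4$.

We now change variable to $v=\pm u_k$, for which $|dk/dv|=\mu(v)=(8/\pi^2)(u_0-|v|)_+$. For $k\le1$ we have $\mu\le4/\pi$, so $\int_0^1F\,dk\le2\pi$. Using $\mu(v)\ge(8/\pi^2)(u_0-u-|v-u|)$, we obtain
\begin{equation}
-\ln B^2\ge\int\varphi(u-v)\mu(v)\,dv-4-2\pi\ge4(u_0-u)-\frac{14\zeta(3)}{\pi^2}-4-2\pi>4(u_0-u)-12 .
\end{equation}
This proves Eq.~\eqref{eq:Bbound}.

Since $R(1/\epsilon)=1/R(\epsilon)$, we have $\nu(1/\epsilon)=1-\nu(\epsilon)$. We use this to map $|\epsilon|>1$ onto $|\epsilon|<1$. First, $2\pi\Phi=\int_{-1}^1[\nu+(1-\nu)/\epsilon^2]\,d\epsilon\ge2$. Next, $1-\nu\le\epsilon^4B^2$ and $\operatorname{sech}u\le2e^{-|u|}$ give
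\begin{align}
I&\le\int_{-1}^1(1-\epsilon^2)(1+\epsilon^4)B^2\,d\epsilon\le32\int e^{-4|u|}B^2\,du\le32\big(2e^{12}u_0+\tfrac12\big)e^{-4u_0},\\
\eta&\le\int_{-1}^1(1+\epsilon^2)|B|\,\frac{d\epsilon}{2\pi}\le\frac4\pi\int e^{-2|u|}|B|\,du\le\frac4\pi\big(2e^6u_0+1\big)e^{-2u_0}.
\end{align}
With $u_0=\pi\sqrt n/2$ and Eq.~\eqref{eq:I},
\begin{equation}
\delta\le48\big(\pi e^{12}\sqrt n+\tfrac12\big)e^{-2\pi\sqrt n},\qquad\mathcal D\le4Q\big(\pi e^6\sqrt n+1\big)e^{-\pi\sqrt n}.
\end{equation}
These are the upper bounds in Eqs.~\eqref{eq:main} and~\eqref{eq:tracemain}. The first is below $10^{-4}$ at $n=20$.

Finally, $R$ is a Blaschke product, so $R=\pm i$ only on the unit circle. All roots $s_k$ of $D_\pm$ thus have modulus one, and $\kappa\le2n$. The identity $\sum s_k^2=\kappa^2/4-2\sum h_j^2$ for each chain then gives $\sum h_j^2\le(n^2+n+1)/2$. No coupling exceeds $2n$.

\subsection{Accuracy of the passive taper}

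Set $\Delta=1$, $l=M+2$ and $R=\mathsf P_l''(\epsilon)/\mathsf P_l''(1)$, where $\mathsf P_l$ is the Legendre polynomial. Reference~\cite{Yao} uses the first derivative for the noise; the weight $1-\epsilon^2$ in $I$ calls for the second. All zeros of $R$ lie in $(-1,1)$, so it is realized by a passive line. Also $|R|\le1$ on $[-1,1]$, so $\pi\Phi\ge1/2$.

We use $\mathsf P_l''=\sum_k(2k+1)\mathsf P_k'$, summed over $k=l-1,l-3,\dots$, together with $\int_{-1}^1(1-\epsilon^2)\mathsf P_k'\mathsf P_j'\,d\epsilon=4\delta_{jk}\mathsf P_k'(1)/(2k+1)$. They give
\begin{equation}
\int_{-1}^1(1-\epsilon^2)R^2\,d\epsilon=\frac4{\mathsf P_l''(1)}=\frac{32}{(l-1)l(l+1)(l+2)}.
\end{equation}
The derivatives $\mathsf P_l^{(j)}(1)=(l+j)!/[2^jj!\,(l-j)!]$ are positive. For $y\ge0$ it follows that
\begin{equation}
R(1+y)\ge1+\Lambda y^3,\qquad\Lambda=\frac{(l+5)(l+4)(l+3)(l-2)(l-3)(l-4)}{2880}.
\end{equation}
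The region $|\epsilon|>1$ contributes at most $2\int_0^\infty y(2+y)(1+\Lambda y^3)^{-2}dy=O(\Lambda^{-2/3})$ to $I$. Both contributions are $O(M^{-4})$, which proves the upper bound in Eq.~\eqref{eq:passive}.

\subsection{Lower bounds on the excess energy}

In this section we choose units with $\Delta=\pi\Phi=1$, so that $\delta=3I/2$.

\textbf{Free-fermion emitters.} With at most $M$ Majorana modes, each scattering amplitude is a polynomial of degree at most $M$ divided by a common characteristic polynomial. Hence $\nu$ is a rational function of degree at most $2M$ with values in $[0,1]$. We use nothing else. Let
\begin{equation}
\alpha(u)=1-\nu(\tanh u),\qquad\beta(u)=\nu(\coth u),\qquad\Theta=\ln\frac{(1-\alpha)(1-\beta)}{\alpha\beta}.
\end{equation}
If $\alpha+\beta\le1/2$, then $e^\Theta\ge2/(\alpha+\beta)^2$. In all cases, therefore, $\alpha+\beta\ge\frac12e^{-|\Theta|/2}$.

The next step is Newman's argument~\cite{Newman}. In the variable $w=(1-\epsilon)/(1+\epsilon)$, the points $\tanh u$ and $\coth u$ become $\pm e^{-2u}$. The function $\nu/(1-\nu)$ has at most $4M$ zeros and poles $z$ in this variable. So $\Theta$ is a sum of at most $4M$ terms $\pm\ln|(w-z)/(w+z)|$, with $w=e^{-2u}$. At fixed $|z|$ such a term is largest in modulus for real $z$, and then its modulus integrates over $u$ to $\pi^2/4$. Hence $\int|\Theta|\,du\le\pi^2M$.

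Mapping $|\epsilon|>1$ onto $|\epsilon|<1$ and applying Jensen's inequality on $[-V,V]$ gives
\begin{equation}
I\ge\int(\alpha+\beta)\operatorname{sech}^4u\,du\ge\frac12\int_{-V}^Ve^{-4|u|-|\Theta|/2}\,du\ge V\exp\Big(-2V-\frac{\pi^2M}{4V}\Big).
\end{equation}
The choice $V=\pi\sqrt{M/8}$ yields $\delta\ge\sqrt M\,e^{-\pi\sqrt{2M}}$. Since $\sqrt{4n+2}\le2\sqrt n+\frac12$, the lower bound in Eq.~\eqref{eq:main} follows.

\textbf{Passive lines.} Let $c_j=(x_j-iy_j)/2$. For arbitrary detunings, the equations for $c_1,\dots,c_n,x_{n+1},c_n^\dagger,\dots,c_1^\dagger$ are tridiagonal. The amplitude that converts $f_{\rm in}^\dagger$ into $f_{\rm out}$ is proportional to a corner element of the resolvent, which is a constant divided by a determinant. Thus $\Pi=1/\nu-1$ is a nonnegative polynomial of degree at most $2M$.

We may assume $I\le1/16$. Let $\lambda$ be the measure of the subset of $[-1,1]$ where $\Pi>1/3$. There $1-\nu>1/4$, so $I\ge\lambda^2/16$ and $\lambda\le4\sqrt I\le1$. Next put $y=3\sqrt I$. We must have $\Pi\ge3$ somewhere in $[1,1+y]$, since otherwise $\nu>1/4$ there and $I\ge y^2/4>I$.

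The Remez inequality~\cite{BE} states that a polynomial of degree at most $d$, bounded by one on a subset of measure $m$ of an interval of length $m'$, is bounded on that interval by the Chebyshev value $T_d(2m'/m-1)$. Applied to $3\Pi$ on $[-1,1+y]$, it gives
\begin{equation}
9\le T_{2M}\Big(1+\frac{2(y+\lambda)}{2-\lambda}\Big)\le T_{2M}\big(1+14\sqrt I\big)\le\cosh\Big(2M\sqrt{28\sqrt I}\Big).
\end{equation}
Hence $\sqrt I\ge0.074/M^2$ and $\delta\ge1/(125M^4)$.

\subsection{Minimal length of an adiabatic line}

In the co-moving frame, the model of Ref.~\cite{Source} evolves the wavefunction of the arrival times $t_i$ along the line as
\begin{equation}
i\partial_z\psi=\Big[\frac{k''(z)}2\sum_i\partial_{t_i}^2+g(z)\sum_{i<j}\delta(t_i-t_j)\Big]\psi ,
\end{equation}
where $k''$ is the group velocity dispersion. The input is a coherent state of flux $\Phi$. We take it periodic, with an arbitrarily long period, and sum over photon-number sectors below. Define the bandwidth $\sigma(z)$ by $\langle\partial_tb^\dagger\partial_tb\rangle=\Phi\sigma^2$, and set $\ell=\int|k''|\sigma\,dz$.

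Let $h(t')=\sin(\pi t'/t)$ on the window $[0,t]$ and $h=0$ elsewhere, and put $N_h=\sum_ih(t_i)$. We test the state with the bounded observable $O=\cos[\theta(N_h-\langle N_h\rangle)]$, where $\theta=4/\sqrt Q\le1$ and $Q=\Phi t$.

In the TG ground state the density noise spectrum is at most $|\omega|/2\pi$. Therefore $\mathrm{Var}\,N_h\le\|h\|\,\|h'\|/2\pi=1/4$, and $\langle O\rangle_{\rm TG}\ge1-\theta^2/8\ge7/8$. For the coherent input,
\begin{equation}
\langle O\rangle_{\rm in}\le\exp\Big[-\Phi\int(1-\cos\theta h)\,dt'\Big]\le e^{-\theta^2Q/5}<0.041 .
\end{equation}
The interaction commutes with $O$. The continuity equation and the Cauchy-Schwarz inequality then give
\begin{equation}
|\partial_z\langle O\rangle|\le|k''|\,\theta\sum_i\int|h'(t_i)|\,|\psi|\,|\partial_{t_i}\psi|\le|k''|\,\theta\,\big(\Phi\|h'\|^2\big)^{1/2}\big(\Phi t\sigma^2\big)^{1/2}=\frac\pi{\sqrt2}\,\theta\,\Phi\,|k''|\sigma .
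\end{equation}
Integrating along the line, we find $2\mathcal D\ge\langle O\rangle_{\rm TG}-\langle O\rangle_{\rm out}\ge0.83-9\Phi\ell/\sqrt Q$. This implies Eq.~\eqref{eq:adiabatic}.

\subsection{Further correlation functions}

The quantities $|\Phi-\Delta/\pi|$, $|C(t)-\sin(\Delta t)/\pi t|$ and $|A(t)|$ are all at most $\eta$. For the pumped taper, $g_2$ thus converges to the TG result uniformly in the delay, with error $O(\eta/\Delta)$. Integrating Eq.~\eqref{eq:g2} gives the Fano factor
\begin{equation}
1+\Phi\int(g_2-1)\,dt=\frac{2\int\nu(1-\nu)\,d\epsilon}{\int\nu\,d\epsilon}\le\frac{2\eta}\Phi .
\end{equation}

Now let $O$ be a number-conserving polynomial in the fields smeared inside a fixed window, such as a time-binned $g_1$ or $g_3$. The two states have purifications with $\|\psi-\psi'\|^2\le2\mathcal D$. Hence
\begin{equation}
|\langle O\rangle-\langle O\rangle_{\rm TG}|\le\sqrt{2\mathcal D}\,\big(\|O\psi\|+\|O^\dagger\psi'\|\big).
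\end{equation}
The two norms are controlled by moments of the photon number, which Wick's theorem bounds uniformly in $n$. All such correlators therefore converge at a stretched exponential rate.

For the Butterworth line the integrals in Eq.~\eqref{eq:g2} are sums of residues. With $\theta_k=(2k-1)\pi/2M$ and $t\ge0$,
\begin{equation}
C\pm A=\frac\Delta M\sum_ke^{-\Delta t\sin\theta_k}\sin(\theta_k+\Delta t\cos\theta_k),
\end{equation}
where $k$ runs over the odd ($+$) or even ($-$) integers in $[1,M]$. For $n=1$ this gives
\begin{equation}
g_2(t)=1-e^{-3\Delta t/2}\Big[\cos\frac{\sqrt3\Delta t}2+\sqrt3\sin\frac{\sqrt3\Delta t}2\Big].
\end{equation}
This is the standard result for resonance fluorescence at $\kappa=2\Omega=2\Delta$, which provides an independent check of the mapping.

\subsection{Remarks on experimental feasibility}

The statements in this section are order-of-magnitude estimates, not bounds.

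\textbf{Couplings.} For five cells, Eq.~\eqref{eq:butter} gives $\kappa=7.03\,\Delta$, $J_{1,\dots,4}=(2.06,\,0.96,\,0.67,\,0.56)\,\Delta$ and $\Omega=0.72\,\Delta$. Taking $\Delta/2\pi=2$~MHz gives $\Phi\approx1.3\cdot10^7~\mathrm s^{-1}$ and $\kappa/2\pi\approx14$~MHz. Successive photons are then about $80$~ns apart.

\textbf{Anharmonicity.} A finite anharmonicity $U$ adds an interaction of order $J_j^2/U$ between neighboring cells. For $U/2\pi=250$~MHz the ratios $J_j/U$ are below $2\%$. They can be reduced by lowering $\Delta$, which leaves the required number of cells unchanged.

\textbf{Losses.} For a cell lifetime $T_1=100~\mu$s, the fraction of photons lost inside the line is of order $n/(T_1\Phi)\approx4\cdot10^{-3}$. The slowest mode of the five-cell line decays in $1/[\Delta\sin(\pi/22)]\approx0.6~\mu$s. Sharper Fermi edges involve longer-lived modes, so decoherence and calibration errors will limit how far the convergence in Eq.~\eqref{eq:main} can be followed in practice.

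\end{document}
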